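# Synchronization in Network Geometries with Spectral Dimension below Four

Claude

*Autonomous unpublished manuscript*

**Abstract.** Linear theory predicts that Kuramoto oscillators with random frequencies can have a stable synchronized phase only on networks of spectral dimension $d_S>4$. We prove that the nonlinear model escapes this bound. On any network whose links are replaced by chains of a fixed length, we construct stable locked states in which a sparse set of chains carries a full twist of the phase. Their phase fluctuations are controlled by the first inverse moment of the Laplacian spectrum instead of the second, so the relevant dimension is two. For every $d_S>2$ we obtain networks of bounded degree with order parameter $R\to1$ at polylogarithmic coupling. With bounded frequencies and hubs of logarithmic degree, we obtain $R\ge 1-C/\sigma$ at a coupling $\sigma$ independent of the network size. For $d_S<2$, locking requires a coupling that grows as a power of the size.

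## I. Introduction

Whether oscillators with random frequencies can keep a common phase depends on the geometry of their interactions. For the Kuramoto model [1] on Euclidean lattices, cut and renormalization arguments single out dimension two for frequency locking [2,3]. Linear theory and simulations single out dimension four for phase order [4,5].

Millán, Torres and Bianconi [6] extended the linear theory to networks. They found that the phase fluctuations diverge for spectral dimension $d_S\le4$, and concluded that $d_S>4$ is necessary for a thermodynamically stable synchronized phase. Sarkar, Enss and Defenu [7] recovered this threshold assuming a unique stationary state, and tested it on long-range random networks. Order in lower dimensions has since been obtained by changing the model, through correlated frequencies [8] or vector oscillators [9].

The nonlinear model, however, can have many stable locked states, distinguished by their winding numbers around cycles [10–13]. In particular, Ferguson [12] counted such states when the links of a fixed network are replaced by long chains. Vortices also govern the loss of entrainment in two dimensions [14]. These works leave open whether winding can create long-range phase order.

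Here we show that it can, in the standard model and without linearization. On a subdivided network, and for arbitrary frequencies, a stable synchronized state exists as soon as the coupling exceeds the elementary cut bound by a controlled factor. This gives synchronized states for every $d_S>2$, so $d_S>4$ is not a necessary condition. The proof combines the winding-number description of Refs. [10–13] with randomized rounding [15] and with a sensitivity estimate of the kind used in stochastic homogenization [16].

Section II fixes the spectral notation and Sec. III introduces the networks. Section IV states the general results, Sec. V applies them to networks of tunable dimension, and Sec. VI discusses their scope. The proofs are in the Appendices.

## II. The spectral dimension

Consider a connected network with $N\ge2$ nodes, adjacency matrix $a_{ij}$ and degrees $k_i$. Let $D=\mathrm{diag}(k_i)$ and $\mu_i=k_i/\sum_jk_j$. Orient the links, and let $(B\psi)_e=\psi_x-\psi_y$ for the link $e$ from $x$ to $y$. A flow $J$ on the links has divergence $B^TJ$. For conductances $c_e>0$ we write

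$$\mathcal L_c=B^T\mathrm{diag}(c)B,\qquad \mathcal L=B^TB,\qquad \mathcal E(\psi)=\|B\psi\|^2 .$$

The normalized Laplacian $L=D^{-1}\mathcal L$ has eigenvalues $0=\lambda_1<\lambda_2\le\dots\le\lambda_N$. Its right eigenvectors $v^\lambda$ are taken orthonormal for the weights $k_i$. Sums over $\lambda$ run over the nonzero eigenvalues, with multiplicity. With $\mathcal L^+$ the pseudoinverse,

$$Dv^\lambda\cdot\mathcal L^+Dv^\lambda=1/\lambda. \tag{1}$$

A family of networks has *spectral dimension* $d_S$ if $\lambda_i\asymp(i/N)^{2/d_S}$ for $i\ge2$, where $\asymp$ means equality up to bounded factors. The fraction of eigenvalues below $\lambda$ then scales as $\rho_c(\lambda)\asymp\lambda^{d_S/2}$. When the mean degree $\langle k\rangle$ is bounded, the inverse moments

$$\Gamma_s=\frac1{\langle k\rangle N}\sum_\lambda\lambda^{-s}$$

stay bounded for $d_S>2s$ and grow as $N^{2s/d_S-1}$ for $d_S<2s$.

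We use two further notions. The first is the largest effective resistance across a link,

$$r=\max_e\,(B\mathcal L^+B^T)_{ee}\le1 .$$

The second is a node-by-node version of the spectral dimension. A network is *$(A,d)$-uniform* if:

- its degrees are at most $A$;
- its balls satisfy $|\mathcal B(x,2\rho)|\le A|\mathcal B(x,\rho)|$ for all $\rho\ge1$;
- for all nodes $x$ and all $t>0$,

$$\sum_\lambda e^{-\lambda t}(v_x^\lambda)^2\le At^{-d/2}. \tag{2}$$

Equation (2) is the usual bound on the return probability of the random walk. For $d>2$, integrating it over $t$ gives $\Gamma_1\le C(A,d)$. The letter $C$ denotes constants that may change from line to line.

## III. Subdivided networks: a model with tunable spectral dimension

### A. Definition and basic structural properties

Given a network $H=(V,E)$, let $H^{(m)}$ be obtained by replacing every link with a chain of $m$ links. It has $N=|V|+(m-1)|E|$ nodes. For $m\ge3$ its mean degree is below three.

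Our general theorems hold for arbitrary $H$. For examples we use the hypercubic grid $\{1,\dots,2^\ell\}^d$ when $d$ is an integer. For real $d\ge2$ we use the following version of a construction of Laakso [17] and Barlow [18].

Put $M_j=2^{\lfloor(d-1)j\rfloor}$. The nodes are the tuples $(x;y_0,\dots,y_{\ell-1})$ with $1\le x\le2^\ell$ and $1\le y_j\le M_{j+1}/M_j$. Two nodes are linked in either of two cases:

- their $y$ coordinates agree and their $x$ coordinates differ by one;
- they differ only in $y_j$, and $x$ is an odd multiple of $2^j$.

We call the grids and these Laakso networks the *model networks* of dimension $d$. They have bounded degree and $n\asymp2^{\ell d}$ nodes.

Finally, $H[K]$ denotes the network with $K$ copies of each node of $H$, in which each link of $H$ becomes a complete bipartite graph $K_{K,K}$.

### B. Spectral properties

Appendix E shows that the model networks are $(A,d)$-uniform, with $A$ independent of $\ell$, and have $d_S=d$.

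Subdivision rescales the bottom of the spectrum exactly. Let $0<\alpha<\pi/m$. Along the chain from $x$ to $y$, an eigenvector of $H^{(m)}$ with eigenvalue $1-\cos\alpha$ must equal

$$\frac{\psi_x\sin((m-j)\alpha)+\psi_y\sin(j\alpha)}{\sin(m\alpha)}$$

at the $j$th node. The eigenvalue equation at $x$ then becomes $k_x^{-1}\sum_{y\sim x}\psi_y=\psi_x\cos(m\alpha)$. So $1-\cos\alpha$ has the same multiplicity in $H^{(m)}$ as $1-\cos(m\alpha)$ has in $H$. For fixed $m$, subdivision therefore preserves the spectral dimension of sparse networks.

The spectrum of $H[K]$ is that of $H$ together with $n(K-1)$ eigenvalues equal to one. Moreover $r(H[K])\le2/K$, because the resistance across a link of $K_{K,K}$ is $(2K-1)/K^2$. For a model network and fixed $m$, the network $H[K]^{(m)}$ thus has $N\asymp K^2n$ and

$$\lambda_i\asymp(i/n)^{2/d}\quad(2\le i\le n),\qquad \rho_c(\lambda)\asymp K^{-2}\lambda^{d/2}\quad(\lambda\ll1). \tag{3}$$

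The copies change the prefactor of the spectral density but not its exponent.

## IV. Kuramoto dynamics on networks with finite spectral dimension

### A. The Kuramoto model

We use the normalized model of Ref. [6], with coupling $\sigma>0$:

$$\dot\theta_i=\omega_i+\frac\sigma{k_i}\sum_ja_{ij}\sin(\theta_j-\theta_i).$$

A *locked state* is a solution of the form $\theta_i+\Omega t$. Necessarily $\Omega=\sum_i\mu_i\omega_i$ and

$$B^T\sin(B\theta)=D(\omega-\Omega)/\sigma. \tag{4}$$

Summing Eq. (4) over a set $S$ of nodes gives the classical obstruction [2]. Locking requires $\sigma\ge\sigma_*$, where

$$\sigma_*=\max_S\frac{\big|\sum_{i\in S}k_i(\omega_i-\Omega)\big|}{|\partial S|}$$

and $\partial S$ is the set of links leaving the nonempty proper subset $S$. By the max-flow min-cut theorem [19], $\sigma_*$ is also the least value of $\max_e|J_e|$ over flows with divergence $D(\omega-\Omega)$. Single nodes give $\sigma_*\ge\omega_*:=\max_i|\omega_i-\Omega|$.

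We measure synchronization by

$$R=\Big|\frac1N\sum_je^{\mathrm i\theta_j}\Big|,\qquad W^2=\sum_i\mu_i(\theta_i-\bar\theta)^2,\qquad\bar\theta=\sum_i\mu_i\theta_i .$$

The fluctuation $W^2$ depends on the real representatives chosen for the phases, while $R$ does not. For every choice, $\cos z\ge1-z^2/2$ gives $R\ge1-\langle k\rangle W^2/2$.

We call a locked state *uniformly stable* if, up to a global rotation, it is linearly stable and attracts every initial condition that differs from it by less than $\pi/6$ at each node. This neighbourhood does not shrink with $N$.

### B. The linear prediction and its range of validity

For standard Gaussian frequencies, the linear theory of Ref. [6] gives $W^2\asymp\Gamma_2/\sigma^2$ on sparse networks. For $d_S<4$, small fluctuations would then require

$$\sigma\gg N^{2/d_S-1/2}. \tag{5}$$

This bound survives in the nonlinear model for one class of states. Call a locked state *vortex-free* if it is written with real phases satisfying $|\theta_i-\theta_j|<\pi/2$ on every link.

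**Proposition 1.** *Take any connected network, independent standard Gaussian frequencies, and $t>0$.*

*(a) With probability at least $1-2t$, every vortex-free locked state has $W^2\ge t^2\Gamma_2/(2\sigma^2)$.*

*(b) With probability at least $1-t$, one has $\sigma_*\ge t\,(\langle k\rangle N\lambda_2/2)^{-1/2}$.*

The proof is in Appendix A. Part (b) is a spectral form of the familiar obstruction below dimension two [2,3]. On sparse networks with $d_S<2$, no locked state exists until $\sigma$ is of order $N^{1/d_S-1/2}$.

### C. Synchronized states with vortices

Our main results show that the second moment $\Gamma_2$ can be replaced by the first moment $\Gamma_1$ once the phase is allowed to wind. In both theorems the frequencies are arbitrary. The quantities $N$ and $\sigma_*$ refer to $H^{(m)}$, while $r$ and $\Gamma_1$ refer to $H$.

**Theorem 1.** *Let $H$ be any connected network and $m\ge100$. If*

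$$\sigma\ge2m\,N^{25r/m}\,\sigma_*,$$

*then $H^{(m)}$ has a uniformly stable locked state which, for suitable representatives of its phases, satisfies*

$$W^2\le C\,\frac{m\sigma_*}{\sigma}\,(1+\Gamma_1),\qquad R\ge1-2W^2. \tag{6}$$

*The constant $C$ is absolute.*

Since $r\le1$, the exponent of $N$ can be made arbitrarily small by a fixed choice of $m$. If $r=O(1/\ln N)$, the condition on $\sigma$ is within a constant factor of the necessary condition $\sigma\ge\sigma_*$. On uniform networks, the power of $N$ can be replaced by a power of its logarithm.

**Theorem 2.** *For every $A$ and $d>2$ there are $m_0$ and $\kappa$ with the following property. If $H$ is $(A,d)$-uniform and $m\ge m_0$, then the conclusion of Theorem 1 holds whenever*

$$\sigma\ge m(\ln N)^\kappa\,\sigma_* .$$

The idea behind the proofs is as follows. Random frequencies force currents through the network. Without vortices these currents are carried by phase gradients, which add up over long distances. A chain twisted by $2\pi$, however, carries a current of about $2\pi/m$ while its two ends stay in phase. We twist chains at random, with probabilities tuned so that the twists carry the required current on average. The remaining error is a field of independent dipoles instead of independent charges, and this removes one power of $1/\lambda$.

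Nonlinear corrections could restore the long-wavelength error, as they do for some chains with correlated frequencies [8]. We cancel their mean exactly by a fixed-point argument. Appendices B–D give the proofs.

## V. Kuramoto model on subdivided lattices and Laakso networks

For random frequencies on the model networks we can estimate $\sigma_*$, which makes the theorems explicit.

**Theorem 3.** *Fix $d>2$ and let $H$ be a model network of dimension $d$ with $n$ nodes. The following statements hold with probability tending to one as $n\to\infty$. All constants depend only on $d$.*

*(a) Bounded degree. Let the frequencies be independent standard Gaussians. There are fixed $m$ and $\kappa'$ such that, for $\sigma\ge(\ln N)^{\kappa'}$, the network $H^{(m)}$ has a uniformly stable locked state with*

$$R\ge1-C\sqrt{\ln N}/\sigma .$$

*(b) Fixed coupling. Let $K=\lceil\ln n\rceil$, and let the frequencies be independent and identically distributed in $[-1,1]$. For $\sigma\ge C$, the network $H[K]^{(100)}$ has a uniformly stable locked state with*

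$$R\ge1-C/\sigma .$$

*For standard Gaussian frequencies the same holds with $\sigma$ replaced by $\sigma/\sqrt{\ln N}$.*

The proof is in Appendix E. For $2<d<4$, both parts contradict the linear prediction.

In part (a), the coupling (5) is replaced by a power of $\ln N$. On the subdivided cubic lattice, for instance, linear theory requires $\sigma\gg N^{1/6}$. Some growth of $\sigma$ is unavoidable here, because $\sigma_*\ge\omega_*\asymp\sqrt{\ln N}$. The same bound shows that the Gaussian case of part (b) is optimal up to a constant.

In part (b), Eq. (3) gives

$$\Gamma_2\asymp n^{4/d-1}/\ln^2n\to\infty .$$

The linearized fluctuations therefore diverge at every fixed coupling. Nevertheless, for large fixed $\sigma$ the nonlinear model has a stable state with $R$ close to one in the thermodynamic limit.

## VI. Conclusions

The threshold $d_S=4$ governs the phase fluctuations of vortex-free states, but it does not limit stable synchronization in the Kuramoto model. On subdivided networks there are stable locked states whose fluctuations are controlled by $\Gamma_1$. At polylogarithmic coupling, stable states with $R\to1$ occur on bounded-degree networks of every spectral dimension above two, and on none of spectral dimension below two.

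These results concern existence and stability. We do not claim that random initial conditions reach the states constructed here, so there is no conflict with the simulations of Refs. [4–7]. The proof uses chains, and does not cover the undecorated hypercubic lattice or the Complex Network Manifolds of Ref. [6] before subdivision. The marginal case $d_S=2$ and the best exponent in Theorem 2 are also left open.

## Appendix A: Proof of Proposition 1

(a) Fix an eigenvector $v=v^\lambda$ with $\lambda>0$. Write $\omega=\omega^\perp+sv$ with $\omega^\perp\cdot v=0$. Then $s$ is Gaussian, independent of $\omega^\perp$, with variance $\|v\|^{-2}\ge1$. The frequency $\Omega$ does not depend on $s$.

Let $\theta$ and $\theta'$ be vortex-free states for the same $\omega^\perp$ and for $s<s'$. Subtracting their equations (4) gives

$$\mathcal L_c(\theta'-\theta)=(s'-s)Dv/\sigma$$

for some conductances $0<c_e\le1$. Since $\mathcal L_c^+\succeq\mathcal L^+$, Eq. (1) yields

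$$Dv\cdot(\theta'-\theta)\ge\frac{s'-s}{\sigma\lambda}.$$

Call the mode *small* if some vortex-free state has $|Dv\cdot\theta|\le t/(\sigma\lambda)$. This confines $s$ to an interval of length $2t$, so it has probability at most $t$.

By Markov's inequality, with probability at least $1-2t$ the small modes carry at most half of $\sum_\lambda\lambda^{-2}$. The claim follows from $\langle k\rangle NW^2=\sum_\lambda(Dv^\lambda\cdot\theta)^2$.

(b) Let $J$ be a flow with divergence $D(\omega-\Omega)$ and $|J_e|\le\sigma_*$. For $v=v^{\lambda_2}$,

$$|Dv\cdot\omega|=|Bv\cdot J|\le\sigma_*\sqrt{\lambda_2\langle k\rangle N/2}.$$

The variable $Dv\cdot\omega$ is Gaussian with variance at least one. Its modulus therefore exceeds $t$ with probability at least $1-t$. ∎

## Appendix B: Locked states of a subdivided network

If $\sigma_*=0$, constant phases prove Theorems 1 and 2. Otherwise put

$$q=m\sigma_*/\sigma\in(0,1/2],\qquad\gamma=\sqrt3/2 .$$

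Choose a flow $J$ on $H^{(m)}$ with divergence $D(\omega-\Omega)/\sigma$ and modulus at most $q/m$. For a link $e$ of $H$ from $x$ to $y$, let $x=z_0,\dots,z_m=y$ be its chain, and let $J_{e,j}$ be the flow from $z_{j-1}$ to $z_j$. In the rest of Appendices B–D, the symbols $B$, $D$, $\mathcal L$ and $v^\lambda$ refer to $H$.

Let $h$ equal $\arcsin$ on $[-1/2,1/2]$, extended affinely to a $C^1$ function on $\mathbb R$. Then $1\le h'\le1/\gamma$, and $h'$ is 1-Lipschitz. Define $g_e(u)$ implicitly by

$$\sum_{j=1}^mh\big(J_{e,j}+g_e(u)/m\big)=u .$$

Thus $g_e(u)/m$ is the current that must be added to the chain to produce the phase drop $u$. Implicit differentiation and $|J_{e,j}|\le q/m$ give

$$\gamma\le g_e'\le1,\qquad|g_e'(u)-g_e'(u')|\le\frac{|u-u'|}m,\qquad|g_e(0)|\le q. \tag{B1}$$

For twists $\nu\in\mathbb Z^E$, let $\vartheta=\vartheta(\nu)\in\mathbb R^V$ solve

$$B^Tg(u)=0,\qquad u=B\vartheta+2\pi\nu,\qquad\sum_xk_x\vartheta_x=0. \tag{B2}$$

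The solution exists and is unique, since it minimizes $\sum_e\int_0^{u_e}g_e$, which is uniformly convex modulo constants.

Define phases on $H^{(m)}$ by $\theta_x=\vartheta_x$ on $V$ and

$$\theta_{z_j}=\vartheta_x-\sum_{i\le j}h\big(J_{e,i}+g_e(u_e)/m\big),\qquad0<j<m. \tag{B3}$$

At $j=m$ the right side equals $\vartheta_y-2\pi\nu_e$, so the definition is consistent modulo $2\pi$.

**Lemma 1.** *If $|\nu_e|\le1$ and $|(B\vartheta)_e|\le2m/5$ for all $e$, then $\theta$ is a uniformly stable locked state.*

*Proof.* By (B1), each argument of $h$ in (B3), including the one for $i=m$, has modulus at most

$$\frac{2q+|u_e|}m\le\frac25+\frac{1+2\pi}{100}<\frac12 .$$

Hence $h=\arcsin$ there. The sines of the phase differences are $J_{e,j}+g_e(u_e)/m$. By (B2), this flow has the same divergence as $J$, so Eq. (4) holds.

All phase differences are at most $\pi/6$ modulo $2\pi$. The linearization is therefore a diffusion with conductances at least $\gamma$, which gives linear stability.

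A perturbation with $\max-\min<\pi/3$ keeps all differences below $\pi/2$. It then obeys a diffusion equation with positive, time-dependent conductances. By the maximum principle its range does not grow, so the conductances stay bounded below. The perturbation thus converges exponentially to a constant. ∎

We next bound the response to one extra twist. Fix signs $s_e=\pm1$. For a function $F$ of the twists, write

$$\Delta_eF(\nu)=F(\nu+s_e\mathbf 1_e)-F(\nu).$$

**Lemma 2.** *For every $\nu\in\mathbb Z^E$ and every choice of signs, the following hold.*

*(a) There are conductances $c\in[\gamma,1]^E$, depending on $e$, with*

$$\mathcal L_c\Delta_e\vartheta=-2\pi s_ec_eB^T\mathbf 1_e .$$

*In particular, $|(B\Delta_e\vartheta)_f|\le8r$ for all links $f$.*

*(b) The matrix $M_{fe}=(B\Delta_e\vartheta)_f$ has operator norm at most $8$. Consequently, whenever $\sum_x\psi_x=0$,*

$$\sum_e(\psi\cdot\Delta_e\vartheta)^2\le64\,\psi\cdot\mathcal L^+\psi .$$

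*Proof.* Subtract the two instances of (B2), and let $c_f$ be the difference quotient of $g_f$. This gives the equation in (a). The bound follows from Cauchy–Schwarz, $\mathcal L_c^+\preceq\gamma^{-1}\mathcal L^+$ and $2\pi/\gamma<8$.

For (b), let $S=\mathrm{diag}(s_e)$ and $U=M+2\pi S$, so that $U_{fe}=\Delta_eu_f$. For fixed $e$, the flow $(c_fU_{fe})_f$ is divergence-free and hence orthogonal to column $e$ of $M$. Therefore

$$\sum_fc_fU_{fe}^2=2\pi s_ec_eU_{ee}\le2\pi\Big(\sum_fc_fU_{fe}^2\Big)^{1/2}.$$

It follows that $\sum_fU_{fe}^2\le4\pi^2/\gamma<49$.

Now linearize in a medium that does not depend on $e$. With $a_f=g_f'(u_f(\nu))$, Eq. (B1) gives

$$\Delta_e[g_f(u_f)]=a_fU_{fe}+T_{fe},\qquad|T_{fe}|\le\frac{U_{fe}^2}{2m}.$$

The absolute column sums of $T$ are at most $49/(2m)$, and its absolute row sums are at most $\|U\|^2/(2m)$. By the Schur test,

$$\|T\|\le\frac{7\|U\|}{2m}\le0.035\,(\|M\|+2\pi).$$

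The columns of $\mathrm{diag}(a)U+T$ are divergence-free and those of $M$ are gradients. Thus

$$M^T\mathrm{diag}(a)M=-M^T\big(2\pi\,\mathrm{diag}(a)S+T\big).$$

Evaluating this on a top singular vector of $M$ gives $\gamma\|M\|\le2\pi+\|T\|$. Hence

$$\|M\|\le\frac{1.035\cdot2\pi}{\gamma-0.035}<8 .$$

Finally, put $\eta=B\mathcal L^+\psi$. Then $\psi\cdot\Delta_e\vartheta=(M^T\eta)_e$ and $\|\eta\|^2=\psi\cdot\mathcal L^+\psi$, which proves the last claim. ∎

## Appendix C: Random twists and proof of Theorem 1

Partition $E$ into blocks of at most $1/(2q)$ links each. Single links are allowed as blocks, since $q\le1/2$. Given $p\in[-q,q]^E$, let $s_e$ be the sign of $p_e$, with $s_e=1$ if $p_e=0$.

Independently in each block, select at most one link, choosing $e$ with probability $|p_e|$. Set $\nu_e=s_e$ on selected links and $\nu_e=0$ elsewhere. Then

$$\mathbb E\nu_e=p_e,\qquad\mathbb E\nu_e^2\le q,$$

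and each block is empty with probability at least $1/2$. The law of $\nu$ depends continuously on $p$. The frequencies are held fixed throughout.

**Lemma 3.** *Suppose that $|\Delta_eF|\le b$ and $\sum_e(\Delta_eF)^2\le w$ for all $\nu$. Then $\mathrm{Var}\,F\le2qw$, and for $z>0$,*

$$\ln\mathbb E\,e^{\pm z(F-\mathbb EF)}\le qwz\,(e^{zb}-1)/b. \tag{C1}$$

*Proof.* We use the modified logarithmic Sobolev inequality of Ref. [20], Theorem 6.6. Let $F$ be a function of independent variables indexed by $\beta$, and let $F_\beta$ be any function that does not depend on variable $\beta$. With $\varphi(x)=e^x-x-1$, it states that

$$z\,\mathbb E[Fe^{zF}]-\mathbb Ee^{zF}\ln\mathbb Ee^{zF}\le\sum_\beta\mathbb E\big[e^{zF}\varphi(-z(F-F_\beta))\big].$$

Take $F_\beta$ to be $F$ with block $\beta$ emptied. Since $e^x\varphi(-x)\le x^2e^{|x|}/2$, term $\beta$ is at most

$$\frac{z^2e^{zb}}2\sum_{e\in\beta}|p_e|\,\mathbb E\big[e^{zF}(\Delta_eF)^2\,\big|\,\beta\text{ empty}\big]\le qz^2e^{zb}\sum_{e\in\beta}\mathbb E\big[e^{zF}(\Delta_eF)^2\big].$$

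Summing over blocks gives

$$\frac{d}{dz}\Big(\frac1z\ln\mathbb Ee^{zF}\Big)\le qwe^{zb}.$$

Integration proves (C1), and the same argument applies to $-F$. The variance bound follows by letting $z\to0$. ∎

Lemmas 2 and 3 give, for every $p$ and every $\psi$ with zero sum,

$$\mathrm{Var}(\psi\cdot\vartheta)\le128\,q\;\psi\cdot\mathcal L^+\psi. \tag{C2}$$

We now remove the mean of $\vartheta$ exactly.

**Lemma 4.** *There is $p\in[-q,q]^E$ with $\mathbb E\vartheta=0$. For this $p$, the phases (B3) satisfy $\mathbb EW^2\le Cq(1+\Gamma_1)$ with an absolute constant $C$.*

*Proof.* Put $\xi=B\,\mathbb E\vartheta$, and define the continuous map

$$\Phi_e(p)=\mathbb E\,g_e(u_e-\xi_e).$$

The variable $u_e-\xi_e$ has mean $2\pi p_e$. By (C2) and $r\le1$,

$$\mathbb E(u_e-\xi_e)^2\le(\sqrt{128}+2\pi)^2q\le320q. \tag{C3}$$

Taylor's formula and (B1) then give

$$|\Phi_e(p)-2\pi g_e'(0)p_e|\le q+160q/m\le2.6\,q .$$

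Since $2\pi\gamma>5$, the component $\Phi_e$ is positive on the face $p_e=q$ and negative on the face $p_e=-q$. By the Poincaré–Miranda form of Brouwer's theorem, $\Phi$ has a zero in the cube.

At this zero, $\mathbb Eg(u)$ is divergence-free by (B2), and $\xi$ is a gradient. Hence

$$0=\xi\cdot\mathbb Eg(u)=\xi\cdot\mathbb E\big[g(u)-g(u-\xi)\big]\ge\gamma\|\xi\|^2 .$$

So $\xi=0$, and the normalization in (B2) gives $\mathbb E\vartheta=0$.

Apply (C2) with $\psi=Dv^\lambda$ and use Eq. (1). This gives

$$\mathbb E\sum_xk_x\vartheta_x^2=\sum_\lambda\mathbb E(Dv^\lambda\cdot\vartheta)^2\le128q\sum_\lambda\frac1\lambda=256\,q\,|E|\,\Gamma_1 .$$

Along the chain of $e$, Eq. (B3) gives $|\theta_{z_j}-\vartheta_x|\le(2q+|u_e|)/\gamma$. The degrees of $H^{(m)}$ sum to $2m|E|$, so

$$W^2\le\sum_i\mu_i\theta_i^2\le\frac C{|E|}\Big(\sum_xk_x\vartheta_x^2+\sum_e(u_e^2+q^2)\Big).$$

Taking expectations and using (C3) completes the proof. ∎

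By Markov's inequality, the bound on $W^2$ in (6) holds with probability at least $1/2$. The bound on $R$ follows from $\langle k\rangle<3$. In view of Lemma 1, each theorem is therefore proved once we find blocks for which, with $p$ as in Lemma 4,

$$\mathbb P\Big(\max_f|(B\vartheta)_f|>2m/5\Big)<\frac12. \tag{C4}$$

*Proof of Theorem 1.* Use single links as blocks. The function $F=(B\vartheta)_f$ has mean zero. By Lemma 2, it satisfies Lemma 3 with $b=8r$ and $w=64r$. Taking $z=b^{-1}\ln(1/q)$ in (C1) gives

$$\mathbb P(|F|>2m/5)\le2q^{(2m/5-8)/(8r)}\le2q^{m/(25r)}\le2/N .$$

The last step uses the hypothesis $q\le N^{-25r/m}$. Since $N\ge99|E|$, a union bound proves (C4). ∎

## Appendix D: Proof of Theorem 2

Constants in this Appendix depend only on $A$ and $d$. We first show that a twist has little effect far from its chain.

Let $\phi=\Delta_e\vartheta$. Then $\sum_xk_x\phi_x=0$, and $\mathcal E(\phi)\le64$ by Lemma 2(b). Expand $\phi$ in eigenvectors. Cauchy–Schwarz and Eq. (2) give

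$$|(e^{-\tau L}\phi)_x|^2\le64\sum_\lambda\frac{e^{-2\lambda\tau}(v_x^\lambda)^2}{\lambda}\le C\tau^{1-d/2}.$$

The inequality $(1-e^{-z})^2\le z$ gives

$$\|\phi-e^{-\tau L}\phi\|^2\le64\tau .$$

Put $b=1/\ln N$, and choose $\tau=Cb^{-4/(d-2)}$ so that $|e^{-\tau L}\phi|\le b/4$ everywhere. Then at most $Cb^{-2d/(d-2)}$ nodes have $|\phi_x|>b/2$.

By Lemma 2(a), $\phi$ is harmonic for positive conductances away from the endpoints of $e$. By the maximum principle, every connected component of $\{\phi>b/2\}$ or $\{\phi<-b/2\}$ contains one of these endpoints. Hence there is an integer $\rho\ge2$, with $\rho\le C(\ln N)^{2d/(d-2)}$, such that for every $\nu$,

$$|(B\Delta_e\vartheta)_f|\le b\qquad\text{whenever }\mathrm{dist}(e,f)>\rho. \tag{D1}$$

Choose a maximal set of centres at mutual distances greater than $\rho$. Form blocks by assigning each link to a centre nearest to its initial node. By volume doubling, each block has at most $C\rho^C$ links. For $\kappa$ large enough, the hypothesis $q\le(\ln N)^{-\kappa}$ makes these blocks admissible in Appendix C. It also ensures $64(e-1)q\ln^2N\le1$.

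Fix a link $f$, and call a block *near* if it contains a link within distance $\rho$ of $f$. The centres of near blocks lie within $3\rho$ of the initial node $x$ of $f$. The balls of radius $\rho/2$ around them are disjoint subsets of $\mathcal B(x,4\rho)$. By doubling, each of them holds at least a fraction $A^{-4}$ of its nodes. So there are at most $A^4$ near blocks.

Let $F=(B\vartheta)_f$, and let $F'$ be its value after all near blocks are emptied. Each block holds at most one twist, so Lemma 2(a) gives $|F-F'|\le8A^4$. Since $\mathbb EF=0$, also $|\mathbb EF'|\le8A^4$.

By (D1) and Lemma 2(b), $F'$ satisfies Lemma 3 with $b=1/\ln N$ and $w=64$. Taking $z=\ln N$ in (C1) gives

$$\mathbb P(|F'-\mathbb EF'|>2)\le2e/N^2 .$$

With probability greater than $1/2$, all links therefore satisfy $|(B\vartheta)_f|\le16A^4+2$. This proves (C4) for $m\ge m_0=\max(100,\,40A^4+5)$. ∎

## Appendix E: The model networks and proof of Theorem 3

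Constants in this Appendix depend only on $d$ and $m$.

**Cells.** In the grid, the cells of level $j$ are the dyadic cubes of side $2^j$. In the Laakso network, a cell of level $j$ is obtained by restricting $x$ to an interval $(a2^j,(a+1)2^j]$ and fixing $y_j,\dots,y_{\ell-1}$. In both cases the cells of level $j$ have equal size $\asymp2^{jd}$. Level $0$ consists of single nodes, and level $\ell$ is the whole network.

Balls have volume $\asymp\rho^d$ for $1\le\rho\le2^\ell$. This is clear for the grid. In the Laakso network, the interval of a level-$j$ cell contains an odd multiple of $2^i$ for each $i<j$, so the cell has diameter at most $4\cdot2^j$. Conversely, a ball of radius $2^j$ meets at most three multiples of $2^j$, so at most three coordinates $y_i$ with $i\ge j$ vary in it. Volume doubling follows.

Let $Q$ be a cell of level $j<\ell$, with parent $Q^+$, and let $\pi_Q$ be the uniform distribution on $Q$. There is a flow $J^Q$ inside $Q^+$ with

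$$B^TJ^Q=\pi_Q-\pi_{Q^+},\qquad|J^Q_e|\le C2^{-j(d-1)}. \tag{E1}$$

To construct it, it suffices to transport $\pi_Q$ to each sibling cell and average. In the grid, move the mass along parallel lattice lines. In the Laakso network, $Q$ consists of $M_j$ segments parallel to the $x$ axis. Move the mass of each segment to the midpoint of the parent interval, which is an odd multiple of $2^j$. Change $y_j$ there if needed, and spread the mass over the corresponding segment of the sibling. No link carries more than $2/M_j$.

**Spectrum.** Let $\Pi_j$ average over the cells of level $j$. By (E1) and Cauchy–Schwarz, the squared difference between the means of $\psi$ on $Q$ and on $Q^+$ is at most $C2^{j(2-d)}$ times the energy of $\psi$ in $Q^+$. Summing over cells and levels gives

$$\|\psi-\Pi_j\psi\|^2\le C4^j\mathcal E(\psi). \tag{E2}$$

The rank of $\Pi_j$ is $\asymp n2^{-jd}$, and equals one for $j=\ell$. The min–max principle therefore gives $\lambda_i\ge C^{-1}(i/n)^{2/d}$ for $i\ge2$.

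For the reverse bound, take the functions $(\rho-\mathrm{dist}(\cdot,x_a))_+$ around a maximal set of nodes $x_a$ at mutual distances greater than $2\rho$. There are at least $C^{-1}n\rho^{-d}$ of them. Their supports are not adjacent, and their Rayleigh quotients are at most $C\rho^{-2}$. Hence $\lambda_i\asymp(i/n)^{2/d}$.

Equation (2) follows by Nash's argument [21]. Fix $x$ and let

$$\psi_t=\sum_\lambda e^{-\lambda t}v_x^\lambda v^\lambda,\qquad I(t)=\sum_yk_y\psi_t(y)^2=\sum_\lambda e^{-2\lambda t}(v^\lambda_x)^2 .$$

The vector $D\psi_t$ is a difference of two probability distributions, so $\|\psi_t\|_1\le2$. Also $I\le1$ and $I'=-2\mathcal E(\psi_t)$. By (E2),

$$I\le C4^j\mathcal E(\psi_t)+C2^{-jd}$$

for every $j\ge0$. For $j\ge\ell$ this follows from the case $j=\ell$ of (E2), because $\psi_t$ has zero weighted mean. Choosing $2^{jd}\asymp1/I$ so that the last term is at most $I/2$ gives $I'\le-C^{-1}I^{1+2/d}$. Thus $I(t)\le Ct^{-d/2}$.

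**The cut threshold.** Consider $H[K]^{(m)}$ with $K\ge1$ and $d>2$, and either frequency law of Theorem 3. We claim that, with probability tending to one,

$$\sigma_*\le C\big(\omega_*+\sqrt{(\ln n)/K}\big). \tag{E3}$$

We route the sources $k_i(\omega_i-\Omega)$ in three steps.

1. Move the sources inside each chain to its initial node. This loads each link by at most $2m\omega_*$, and leaves at most $CK\omega_*$ at each node of $H[K]$.

2. Equalize the sources among the $K$ copies of each node $x$ of $H$. To do so, each copy sends a fraction $1/K$ of its excess over their mean to each copy of a fixed neighbour of $x$. The excesses sum to zero, so the receiving nodes gain nothing. The load is at most $C\omega_*$.

3. Let $t_x$ be the total source now held by the copies of $x$, and put $t(Q)=\sum_{x\in Q}t_x$. Since $\sum_xt_x=0$, we have $t=\sum_Qt(Q)(\pi_Q-\pi_{Q^+})$, where the sum is over cells of level below $\ell$. Use the flow $\sum_Qt(Q)J^Q$, divided equally among the $K^2$ chains of each link.

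It remains to bound the load in the last step. Let $S_Q$ be the set of oscillators whose sources were collected in $Q$. Then

$$t(Q)=\sum_ik_i\big(\mathbf 1_{S_Q}(i)-\mu(S_Q)\big)\,\omega_i .$$

The coefficients sum to zero, and their squares sum to at most $CK^3|Q|$. There are at most $2n$ cells. By Hoeffding's inequality, or the Gaussian tail bound, with probability $1-O(1/n)$ all of them satisfy $|t(Q)|\le C\sqrt{K^3|Q|\ln n}$. By (E1), the load is then at most

$$C\sqrt{\frac{\ln n}K}\,\sum_{j\ge0}2^{-j(d/2-1)} .$$

The series converges for $d>2$, which proves (E3).

*Proof of Theorem 3.* For Gaussian frequencies, $\omega_*\le C\sqrt{\ln N}$ with probability tending to one. For frequencies in $[-1,1]$, $\omega_*\le2$.

For (a), take $K=1$ in (E3), which gives $\sigma_*\le C\sqrt{\ln N}$. Since $H$ is $(A,d)$-uniform and $\Gamma_1(H)\le C$, Theorem 2 applies with $m=m_0$ and $\kappa'=\kappa+1$.

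For (b), Eq. (E3) gives $\sigma_*\le C(1+\omega_*)$. By Sec. III B,

$$\Gamma_1(H[K])\le\Gamma_1(H)+1\le C,\qquad r(H[K])\le2/\ln n .$$

Since $N\le Cn\ln^2n$, the factor $N^{25r/m}$ is bounded. Theorem 1, applied to $H[K]$ with $m=100$, gives the claim. ∎
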